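\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{mainthm}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\e}{\epsilon}
\newcommand{\dl}{\delta}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\jsZ}{\mathcal{Z}}
\newcommand{\Cu}{\mathcal{C}u}
\newcommand{\tens}{\otimes}
\newcommand{\supp}{\mathrm{supp}\,}
\newcommand{\cp}{\mathrm{cap}}
\newcommand{\Widim}{\mathrm{Widim}}
\newcommand{\rk}{\mathrm{rk}}

\begin{document}

\title[Mean dimension and nonunital crossed products]{Mean dimension, small boundaries, and $\jsZ$-stability for nonunital crossed products}
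\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the crossed product of a free minimal $\Z^d$-action on a second countable, non-discrete, locally compact space is $\jsZ$-stable if the action has mean dimension zero.
Here, dimension is measured against the time that an orbit spends in a compact set.
This extends theorems of Elliott--Niu and Niu to nonunital algebras; the space may be infinite dimensional and its invariant measures may be infinite.
The proof shows that mean dimension zero is equivalent to the small boundary property, and that the latter implies $\jsZ$-stability for every group of polynomial growth.
\end{abstract}

\maketitle

\section{Introduction}

The regularity conjecture of Toms and Winter is now a theorem.
For a simple, separable, nuclear, nonelementary $C^*$-algebra, the following are equivalent:
\begin{enumerate}
\item finite nuclear dimension;
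\item $\jsZ$-stability, where $\jsZ$ is the Jiang--Su algebra; and
\item almost unperforation of the Cuntz semigroup.
\end{enumerate}
The implication (i) $\Rightarrow$ (ii) is due to Winter \cite{Winter} in the unital case and to Tikuisis \cite{Tikuisis} in general.
The last missing implication, (iii) $\Rightarrow$ (ii), was proven in \cite{EHSSTW,OpenAI:comparison}.
What remains is to decide which naturally occurring algebras have these properties.

Two geometric criteria stand out in the unital theory.
The first is slow dimension growth, for approximately subhomogeneous algebras \cite{Toms,Winter}.
Tikuisis removed the unit from this criterion in \cite{Tikuisis}, where he asked more broadly how much of the regularity theory depends on having one.
The second is mean dimension zero, for crossed products $C(X) \rtimes \Z^d$ by free minimal actions on compact spaces.
It implies $\jsZ$-stability by work of Elliott and Niu \cite{ElliottNiu} for $d=1$ and of Niu \cite{Niu:Zd,Niu:Z} for all $d$.
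Some such hypothesis is needed \cite{GiolKerr}, and for $d=1$ this one is also necessary \cite{OpenAI:rc}.
This article removes the unit from the second criterion.

\begin{mainthm}
Let $\Z^d$ act freely and minimally on a second countable, non-discrete, locally compact Hausdorff space $X$.
The action has mean dimension zero (Definition \ref{MdimDefn}) if and only if it has the small boundary property (Definition \ref{SBPDefn}).
In that case, $C_0(X) \rtimes \Z^d$ is $\jsZ$-stable and has nuclear dimension at most one.
\end{mainthm}

For compact $X$, the equivalence in this theorem is due to Lindenstrauss and Weiss \cite{Lindenstrauss,LindenstraussWeiss} when $d=1$ and to Gutman, Lindenstrauss and Tsukamoto \cite{GLT} in general.
For finite dimensional $X$, $\jsZ$-stability follows from \cite{Tikuisis} and the nuclear dimension estimates of Hirshberg and Wu \cite{HirshbergWu}.
Other closely related work includes \cite{KerrSzabo,Naryshkin:poly,Naryshkin:URP} on compact spaces and the recent comparison theorems \cite{ElekTimar,GlasnerLiu}.

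The new difficulty is that an orbit may visit each compact set with density zero.
This has two effects.
First, mean dimension cannot be normalized by the size of a cube in $\Z^d$; we normalize instead by the number of visits.
Second, the towers in \cite{GLT,Niu:Zd} come from Voronoi tilings, and one discards a neighbourhood of the walls of the tiling because it has small volume.
In our setting, that neighbourhood could contain every visit.

We therefore build towers differently.
We pass to the factor generated by one function of very small support, in which small boundaries come for free.
Inside this factor, we grow a separated set in many rounds.
Each round causes a small loss, and there is no bound on the number of rounds.
However, the rounds are arranged so that a point which is lost at the end was lost in a fixed proportion of them.
The final loss is then controlled by the average of the individual losses, rather than by their sum.

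The theorem stops short of the full Phillips--Toms conjecture.
We do not treat mean dimension for general amenable groups, and we do not prove that $\jsZ$-stability forces mean dimension zero; see Remark \ref{Limits}.

The article is organized as follows.
Section \ref{MeasureSec} turns inequalities between invariant Radon measures into inequalities along orbits.
Mean dimension zero and the small boundary property are defined in Section \ref{MdimSec}.
Section \ref{NetSec} contains the construction just described, which is used in Section \ref{SBPSec} to show that the two notions agree.
The last two sections apply to any group of polynomial growth.
Section \ref{TowerSec} provides comparison of open sets and towers with small remainder, and Section \ref{MainSec} deduces $\jsZ$-stability.

\subsection{Notation}
Throughout, $G$ is a group with a fixed finite symmetric generating set, word length $|\cdot|$, and balls $Q_n := \{g: |g| \leq n\}$.
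We assume that $|Q_n| \leq C_0n^d$ for all $n \geq 1$, where $d \geq 1$.
When $G=\Z^d$, we use the generators $\{-1,0,1\}^d$, so that $Q_n$ is a cube, and we still write the group multiplicatively.

The group $G$ acts freely and minimally on a second countable, non-discrete, locally compact Hausdorff space $X$.
We fix a nonzero $f \in C_c(X)_+$.
For $S \subseteq X$ and $x \in X$, set
\[ \nu_n(S,x) := |\{g \in Q_n: gx \in S\}| \quad\text{and}\quad f_n(x) := \sum_{g \in Q_n} f(gx). \]
A subset $S$ of a $G$-space is \textbf{$n$-separated} if $gS \cap S = \emptyset$ for all $g \in Q_n \setminus \{1\}$.
In a Hausdorff $G$-space, every compact $n$-separated set has an open $n$-separated neighbourhood.

\section{Invariant Radon measures}
\label{MeasureSec}

In place of the invariant probability measures, we use the base of the cone of invariant Radon measures cut out by $f$ (cf.\ the treatment of traces in \cite[Section 2]{Tikuisis}).

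\begin{defn}
Let $M$ be the set of invariant Radon measures $\mu$ on $X$ with $\mu(f)=1$, with the topology of pointwise convergence on $C_c(X)$.
For a Borel set $S \subseteq X$, set
\[ \cp(S) := \sup_{\mu \in M} \mu(S). \]
\end{defn}

The set $M$ is nonempty, since groups of polynomial growth are supramenable \cite{KMR}.
The function $\cp$ is subadditive and $G$-invariant.

\begin{lemma}
\label{Basic}
Let $K \subseteq X$ be compact, let $O \subseteq X$ be open and nonempty, and let $\eta>0$.
\begin{enumerate}
\item There exists $r$ such that $K \subseteq Q_rO$, and then $\nu_n(K,x) \leq |Q_r|\,\nu_{n+r}(O,x)$ for all $n$ and $x$.
\item We have $\cp(K)<\infty$ and $\inf_{\mu \in M} \mu(O)>0$, and $M$ is compact.
\item If $\cp(K)<\eta$ then $K$ has a compact neighbourhood $K'$ with $\cp(K')<\eta$.
\item $f_n \to \infty$ uniformly on $K$.
\item For every $n$, there is a nonempty open $n$-separated set $W$ with $\cp(W)<\eta$.
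\end{enumerate}
\end{lemma}

\begin{proof}
Fix $c>0$ such that $O_0 := \{f>c\}$ is nonempty, and note that $\cp(O_0) \leq 1/c$.

(i) is immediate from minimality.
Applying it to the pairs $(K,O_0)$ and $(\supp f,O)$ gives the two bounds in (ii).
The first of these shows that the closed set $M$ is bounded, hence compact.

For (iii), let $\phi_i \in C_c(X)$ decrease pointwise to $1_K$, with each $\phi_i$ equal to $1$ near $K$.
The open sets $\{\mu: \mu(\phi_i)<\eta\}$ increase and cover $M$, so one of them is all of $M$.

Since the action is minimal and $X$ is not discrete, $X$ has no isolated points.
Hence every orbit meets $O_0$ infinitely often, and (iv) follows from Dini's Theorem.
For (v), take $x \in X$ and distinct $g_1,\dots,g_k$ with $g_ix \in O_0$.
A sufficiently small open neighbourhood $W$ of $x$ is $n$-separated, and the sets $g_iW$ are disjoint subsets of $O_0$.
Thus $\cp(W) \leq 1/(ck)$, and $k$ is arbitrary.
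\end{proof}

The next lemma takes over the role of the uniform ergodic theorem.
The two sides of its conclusion involve different radii, because the visits of an orbit may concentrate near the boundary of a ball.

\begin{lemma}
\label{Counting}
Let $K$ be compact, let $O$ be open and nonempty, and let $c>0$.
Suppose that $\mu(K)<c\mu(O)$ for all $\mu \in M$.
Then for all sufficiently large $n$,
\[ \nu_n(K,x) \leq c\,\nu_{2n}(O,x) \quad\text{for all } x \in X. \]
\end{lemma}

\begin{proof}
Approximate $1_K$ from above, and $1_O$ and $c$ from below.
By compactness of $M$, we obtain $c' \in (0,c)$ and $\phi \in C_c(X,\R)$ such that
\[ \phi \leq c'1_O-1_K \quad\text{and}\quad \mu(\phi)>0 \text{ for all } \mu \in M. \]
Let $P \subseteq C_c(X,\R)$ be the cone of functions which dominate a sum $\sum_{s \in Q_1}(\psi_s \circ s-\psi_s)$ with $\psi_s \in C_c(X,\R)$.
It contains $\pm(\psi \circ g-\psi)$ for all $\psi$ and all $g \in G$.
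By Lemma \ref{Basic} (i), for every $\psi$ there exists $t$ such that $tf-\psi \in P$.

We claim that $\phi \in P$.
Suppose not.
Then $-f \notin P$, since otherwise $P$ would be the whole space.
Hence $p(\psi) := \inf\{t: tf-\psi \in P\}$ is a finite sublinear functional, with $p(\pm f)=\pm 1$ and $p(-\phi) \geq 0$.
The Hahn--Banach Theorem gives a linear functional $\mu \leq p$ with $\mu(-\phi)=p(-\phi)$.
It is nonnegative on $P$ and satisfies $\mu(f)=1$.
Thus $\mu \in M$ and $\mu(\phi) \leq 0$, a contradiction.

So, $\phi \geq \sum_s(\psi_s \circ s-\psi_s)$ for some functions $\psi_s$, all supported in a compact set $L$.
Set $\theta(g) := \max\{0,\min\{1,3-2|g|/n\}\}$.
Then
\begin{align*}
c'\nu_{2n}(O,x)-\nu_n(K,x) &\geq \sum_g \theta(g)\phi(gx) \\
&\geq \sum_s\sum_g \left(\theta(s^{-1}g)-\theta(g)\right)\psi_s(gx) \\
&\geq -\frac2n\Big(\sum_s\|\psi_s\|\Big)\,\nu_{\lfloor 3n/2 \rfloor+1}(L,x).
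\end{align*}
By Lemma \ref{Basic} (i), there is a constant $C$ such that, for large $n$, the last expression is at least $-(C/n)\nu_{2n}(O,x)$ for all $x$.
The result follows once $c'+C/n \leq c$.
\end{proof}

\section{Mean dimension and the small boundary property}
\label{MdimSec}

\begin{defn}
\label{SBPDefn}
The action has the \textbf{small boundary property} if $X$ has a base consisting of relatively compact open sets $U$ with $\cp(\partial U)=0$.
\end{defn}

Equivalently, these boundaries are null for every invariant Radon measure.

Let $X^+ = X \cup \{\infty\}$ be the one-point compactification, with a compatible metric $\rho$.
We let $G$ fix $\infty$, extend functions in $C_c(X)$ by zero, and set
\[ \rho_n(x,y) := \max_{g \in Q_n} \rho(gx,gy). \]
For compact $Y \subseteq X^+$, let $\Widim_\e(Y,\rho_n)$ be the least dimension of a finite polyhedron which receives a continuous map from $Y$ whose fibres have $\rho_n$-diameter less than $\e$.

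\begin{defn}
\label{MdimDefn}
Let $G=\Z^d$.
For $n,k \in \N$, set $X_{n,k} := \{x \in X^+: f_{2n}(x) \leq k\}$.
The action has \textbf{mean dimension zero} if, for every $\e>0$,
\[ \liminf_{n \to \infty}\ \sup_{k \geq 1} \frac{\Widim_\e(X_{n,k},\rho_n)}{k} = 0. \]
\end{defn}

\begin{remark}
If $X$ is compact and $f=1$, then the supremum is $\Widim_\e(X^+,\rho_n)/|Q_{2n}|$, and we recover the usual notion \cite{Gromov,LindenstraussWeiss}.
It will follow from Theorem \ref{MdimSBP} that the definition is independent of $f$ and $\rho$.

The ordinary mean dimension of $X^+$ is not a substitute.
If every measure in $M$ is infinite, then the point mass at $\infty$ is the only invariant probability measure on $X^+$.
In that case, $X^+$ automatically has zero entropy and zero mean dimension.
\end{remark}

\begin{prop}
\label{SBPMdim}
(cf.\ \cite[Section 5]{LindenstraussWeiss})
If $G=\Z^d$ and the action has the small boundary property, then it has mean dimension zero.
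\end{prop}

\begin{proof}
Let $\e,\dl>0$.
Choose sets $U_1,\dots,U_s$ from the given base such that these sets and $U_0 := X^+ \setminus \bigcup_{i \geq 1} U_i$ all have diameter less than $\e$.
Let $i(x)$ be the least index with $x \in U_{i(x)}$.
This function is locally constant off the compact set $Z := \bigcup_{i \geq 1} \partial U_i$, and $\cp(Z)=0$.

Choose $c>0$ such that $O := \{f>c\}$ is nonempty.
By Lemma \ref{Basic}, $Z$ has a compact neighbourhood $Z'$ with $\mu(Z')<(c\dl/s)\mu(O)$ for all $\mu \in M$.
By Lemma \ref{Counting}, for all large $n$,
\begin{equation}
\label{FewVisits}
s\,\nu_n(Z',x) \leq \dl f_{2n}(x) \quad\text{for all } x \in X^+.
\end{equation}

Enlarge each $U_i$ to an open set $U_i' \subseteq X^+$ of diameter less than $\e$.
View a partition of unity subordinate to $(U_i')$ as a map $\lambda$ from $X^+$ to the simplex $\Delta$ with vertices $e_0,\dots,e_s$.
Take a continuous $\chi:X^+ \to [0,1]$ which equals $1$ near $Z$ and vanishes off $Z'$, and set
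\[ \Phi(x) := \chi(x)\lambda(x)+(1-\chi(x))e_{i(x)}. \]
Then $\Phi$ is continuous, it takes vertex values off $Z'$, and each of its fibres lies in some $U_i'$.
Hence the fibres of $x \mapsto (\Phi(gx))_{g \in Q_n}$ have $\rho_n$-diameter less than $\e$.
By \eqref{FewVisits}, this map sends $X_{n,k}$ into the $\lfloor \dl k \rfloor$-skeleton of $\Delta^{Q_n}$.
\end{proof}

\section{Separated sets which almost cover}
\label{NetSec}

In this section, $G=\Z^d$.
Our goal is the following, which needs no hypothesis on dimension.

\begin{thm}
\label{Net}
Let $K \subseteq X$ be compact, let $n \in \N$, and let $\dl>0$.
There is an open set $N \subseteq X$, whose closure is compact and $n$-separated, such that
\[ \cp(K \setminus Q_nN)<\dl \quad\text{and}\quad \cp(Q_n\partial N)<\dl. \]
\end{thm}

The construction takes place in a factor.
Set $q := |Q_n|$ and fix $\eta>0$ with
\begin{equation}
\label{EtaChoice}
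(2^q+1)(q+1)\eta<\dl.
\end{equation}
By Lemma \ref{Basic} (v), there is a nonzero $w \in C_c(X,[0,1])$ such that $W := \{w>0\}$ is $n$-separated and $\cp(W)<\eta$.
Set
\[ \Omega := \{\omega \in [0,1]^G: \omega_g\omega_{hg}=0 \text{ for all } g \in G,\ h \in Q_n \setminus \{1\}\}, \qquad Y := \Omega \setminus \{0\}, \]
with the action $(h\omega)_g := \omega_{gh}$.
Every orbit meets $W$, so $\pi(x) := (w(gx))_{g \in G}$ defines a continuous equivariant map $\pi:X \to Y$.
It is proper, since a compact subset of $Y$ is covered by finitely many of the sets $\{\omega_g>0\}$.
For Borel $S \subseteq Y$, write $\cp(S) := \cp(\pi^{-1}(S))$.
By properness, the proof of Lemma \ref{Basic} (iii) applies to compact subsets of $Y$.

Suppose that $\omega \in \Omega$ is fixed by some $h \in Q_n \setminus \{1\}$.
Since $G$ is abelian, $\omega_g^2=\omega_g\omega_{hg}=0$ for all $g$.
Thus, every point of $Y$ has an open $n$-separated neighbourhood.

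The next lemma is in the spirit of the dimension estimate for cubical shifts in \cite{Meyerovitch}.
What matters is that the bound is independent of the number and complexity of the sets involved.

\begin{lemma}
\label{Boxes}
For $i=1,\dots,s$, let $K_i \subseteq O_i \subseteq Y$ with $K_i$ compact and $O_i$ open.
There are open sets $V_i \supseteq K_i$, with compact closures contained in $O_i$, such that $\cp(\bigcup_i \partial V_i) \leq \eta$.
\end{lemma}

\begin{proof}
By a box we mean a set $\{\omega \in \Omega: \alpha_g<\omega_g<\beta_g \text{ for } g \in F\}$, where $F \subset G$ is finite and $\alpha_g,\beta_g \in \R$.
Cover each $K_i$ by finitely many boxes which remain inside $O_i$ when their inequalities are made non-strict.
By compactness of $\Omega$, this persists when the intervals are enlarged slightly.
We may therefore assume that all the endpoints $\alpha_g,\beta_g$, of all the boxes, are nonzero and pairwise distinct.
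Let $V_i$ be the union of the boxes chosen for $K_i$.

The set $\bigcup_i \partial V_i$ is covered by sets of the form $\{\omega: \omega_g=t\}$, one for each endpoint $t$.
For $\mu \in M$, the preimage of such a set has measure $\mu(\{w=t\})$, by invariance.
The level sets $\{w=t\}$ are pairwise disjoint subsets of $W$, so their measures add up to at most $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Net}]
\textbf{Step 1: a family of separated sets.}
Using Lemma \ref{Boxes}, cover the compact set $Q_n\pi(K)$ by open $n$-separated sets $V_1,\dots,V_s$ such that $Z := \bigcup_i \partial V_i$ is compact and $\cp(Z) \leq \eta$.
Let $E_0$ be an open neighbourhood of $Q_nZ$ with $\cp(E_0)<(q+1)\eta$, and set $L := \pi(K) \setminus E_0$.

For $\omega \in Q_nL$, let $\lambda(\omega)$ be the least $i$ with $\omega \in V_i$.
Since $Q_nL$ misses $Z$, the function $\lambda$ is locally constant on $Q_nL$.
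For $J \subseteq \{1,\dots,s\}$, set
\[ L_J := \{\omega \in L: \lambda(\omega) \in J, \text{ and } \lambda(g\omega) \notin J \text{ for all } g \in Q_n \setminus \{1\}\}. \]
(This selection rule is familiar from randomized algorithms for independent sets, cf.\ \cite{Luby}.)
Each $L_J$ is compact and $n$-separated.
As the sets $V_i$ are $n$-separated, we have $\lambda(g\omega) \neq \lambda(\omega)$ for $\omega \in L$ and $g \in Q_n \setminus \{1\}$.
Hence the condition $\omega \in L_J$ prescribes, consistently, whether each of at most $q$ indices lies in $J$.
List the sets $L_J$ as $L_1,\dots,L_t$, where $t=2^s$.
We have shown that
\begin{equation}
\label{ManyChances}
|\{i: \omega \in L_i\}| \geq 2^{-q}t \quad\text{for all } \omega \in L.
\end{equation}

\textbf{Step 2: the rounds.}
We construct open sets $\emptyset=N_0 \subseteq N_1 \subseteq \dots \subseteq N_t$ in $Y$, with compact $n$-separated closures and with $\cp(\partial N_i) \leq \eta$.
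Given $N_{i-1}$, let $E_i$ be an open neighbourhood of $Q_n\partial N_{i-1}$ with $\cp(E_i)<(q+1)\eta$.
The compact set
\[ L_i' := L_i \setminus (Q_nN_{i-1} \cup E_i) \]
is disjoint from $Q_n\overline{N_{i-1}}$.
Therefore $L_i' \cup \overline{N_{i-1}}$ is compact and $n$-separated.
Apply Lemma \ref{Boxes} to this whole set and an open $n$-separated neighbourhood of it, and call the result $N_i$.

\textbf{Step 3: averaging.}
Let $\omega \in L \setminus Q_nN_t$.
If $\omega \in L_i$, then $\omega$ lies in neither $L_i'$ nor $Q_nN_{i-1}$, and so $\omega \in E_i$.
By \eqref{ManyChances},
\[ 1_{L \setminus Q_nN_t} \leq \frac{2^q}{t}\sum_{i=1}^t 1_{E_i}. \]
It follows that
\[ \cp(\pi(K) \setminus Q_nN_t) \leq \cp(E_0)+2^q(q+1)\eta<\dl, \]
by \eqref{EtaChoice}.
Set $N := \pi^{-1}(N_t)$.
Its closure is compact and $n$-separated.
Since $\partial N \subseteq \pi^{-1}(\partial N_t)$, we also have $\cp(Q_n\partial N) \leq q\eta<\dl$.
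\end{proof}

\section{Mean dimension zero implies small boundaries}
\label{SBPSec}

We continue to assume that $G=\Z^d$.
As in \cite{Lindenstrauss,GLT}, we perturb a function along towers so that it rarely takes the value $\frac12$.
Here, the perturbation must also depend on how often the tower visits $\supp f$.

\begin{lemma}
\label{AlmostSBP}
Suppose that the action has mean dimension zero.
Let $C \subseteq U \subseteq X$ with $C$ compact and $U$ open, and let $\eta>0$.
Then there is an open set $V \supseteq C$, with compact closure contained in $U$, such that $\cp(\partial V)<\eta$.
\end{lemma}

\begin{proof}
Take $\phi \in C_c(X,[0,1])$ with $\phi|_C=1$ and $K := \supp\phi \subseteq U$.
Choose $\e>0$ such that $|\phi(x)-\phi(y)|<\frac18$ whenever $\rho(x,y)<\e$.
Choose $\dl \in (0,\frac12)$ with $(2+5 \cdot 4^d)\dl<\eta$.
By hypothesis and Lemma \ref{Basic} (iv), there exists $n$ such that
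\begin{equation}
\label{nChoice}
f_n \geq 1/\dl \text{ on } K \quad\text{and}\quad \Widim_\e(X_{n,k},\rho_n) \leq \dl k \text{ for all } k \geq 1.
\end{equation}

We first find, for each $k \geq 1$, a continuous map $\Psi^k:X_{n,k} \to \R^{Q_n}$ such that for all $y \in X_{n,k}$:
\begin{enumerate}
\item[(a)] $|\Psi^k_g(y)-\phi(gy)|<\frac14$ for all $g \in Q_n$; and
\item[(b)] at most $\dl k$ coordinates of $\Psi^k(y)$ are equal to $\frac12$.
\end{enumerate}
Let $p:X_{n,k} \to P$ witness \eqref{nChoice}.
Triangulate $P$ so that the preimage of each open vertex star has $\rho_n$-diameter less than $\e$.
If the preimage of the star of $v$ is nonempty, pick a point $y_v$ in it and assign to $v$ a vector which is coordinatewise within $\frac18$ of $(\phi(gy_v))_{g \in Q_n}$.
Assign arbitrary vectors to the other vertices, extend affinely, and compose with $p$.
This gives (a).
For a generic choice of the vectors, the image of $P$ misses the finitely many affine subspaces on which $\dim P+1$ specified coordinates equal $\frac12$.
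This gives (b).

Next, we pass from one map $\Psi^k$ to the next, one coordinate at a time.
Fix distinct numbers $t_g \in (0,1)$ for $g \in Q_n$.
For $y \in X$, set
\[ k_g(y) := \lceil f_{2n}(y)+t_g \rceil \quad\text{and}\quad \Psi_g(y) := \Psi_g^{k_g(y)}(y), \]
and define
\[ Z_g := \{y \in X: f_{2n}(y)+t_g \in \Z \text{ or } \Psi_g(y)=\tfrac12\}. \]
Then $Z_g$ is closed, and the sign of $\Psi_g-\frac12$ is locally constant off $Z_g$.
For fixed $y$, at most one $g$ satisfies $f_{2n}(y)+t_g \in \Z$.
Also, $k_g(y)$ takes at most two values as $g$ varies, each at most $f_{2n}(y)+2$.
By (b), $y$ belongs to at most $1+2\dl(f_{2n}(y)+2)$ of the sets $Z_g$.
If $gy \in K$ for some $g \in Q_n$, then $f_{2n}(y) \geq f_n(gy) \geq 1/\dl$.
Therefore,
\begin{equation}
\label{FewTies}
|\{g \in Q_n: y \in Z_g \text{ and } gy \in K\}| \leq 5\dl f_{2n}(y) \quad\text{for all } y \in X.
\end{equation}

Let $N$ be given by Theorem \ref{Net} for $K$, $n$ and $\dl$.
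Consider the compact sets
\[ R_0 := K \cap \bigcup_{g \in Q_n} g(\overline N \cap Z_g) \quad\text{and}\quad R := R_0 \cup (K \setminus Q_nN) \cup (K \cap Q_n\partial N). \]
Since $\overline N$ is $n$-separated and $Q_{2n}$ is covered by $4^d$ cubes of diameter $n$, we have $\nu_{2n}(\overline N,\cdot) \leq 4^d$.
For $\mu \in M$, invariance and \eqref{FewTies} give
\[ \mu(R_0) \leq 5\dl\int_{\overline N} f_{2n}\,d\mu = 5\dl\int_X f(x)\,\nu_{2n}(\overline N,x)\,d\mu(x) \leq 5 \cdot 4^d\dl. \]
Hence $\cp(R)<\eta$.

Fix an ordering of $Q_n$.
For $x \in K \setminus R$, let $g(x)$ be the first $g \in Q_n$ with $g^{-1}x \in N$.
This is a locally constant function on $K \setminus R$, and $g(x)^{-1}x \notin Z_{g(x)}$.
Thus
\[ V_0 := \{x \in K \setminus R: \Psi_{g(x)}(g(x)^{-1}x)>\tfrac12\} \]
is relatively clopen in $K \setminus R$.
By (a), $C \setminus R \subseteq V_0 \subseteq \{\phi>\frac14\}$.
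In particular, $V_0$ is open in $X$, and $\overline{V_0} \subseteq V_0 \cup R$.
By Lemma \ref{Basic} (iii), $R$ has an open neighbourhood $E$, with compact closure in $U$, such that $\cp(\overline E)<\eta$.
Set $V := V_0 \cup E$.
Then $C \subseteq V$, $\overline V \subseteq K \cup \overline E$, and $\partial V \subseteq \overline E$, as required.
\end{proof}

\begin{thm}
\label{MdimSBP}
For $G=\Z^d$, the action has mean dimension zero if and only if it has the small boundary property.
\end{thm}

\begin{proof}
One direction is Proposition \ref{SBPMdim}.
For the other, let $U_0$ be a relatively compact open neighbourhood of a point $x$, and set $C_0 := \{x\}$.
We construct compact sets $C_i$ and open sets $U_i \supseteq C_i$ such that, for $i \geq 1$,
\[ C_{i-1} \subseteq \mathrm{int}\,C_i, \quad \overline{U_i} \subseteq U_{i-1}, \quad\text{and}\quad \cp(U_i \setminus C_i)<1/i. \]
Apply Lemma \ref{AlmostSBP} to a compact neighbourhood $C$ of $C_{i-1}$ inside $U_{i-1}$, with $\eta=1/i$, to get $V$.
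Choose an open neighbourhood $E$ of $\partial V$ with $E \cap C=\emptyset$, $\overline E \subseteq U_{i-1}$ and $\cp(E)<1/i$.
Then set $C_i := \overline V \setminus E$ and $U_i := V \cup E$.

The union of the sets $C_i$ is an open neighbourhood of $x$ inside $U_0$.
Its boundary lies in $U_i \setminus C_i$ for every $i$, and so it has capacity zero.
\end{proof}

\section{Comparison of open sets and towers}
\label{TowerSec}

From now on, $G$ is any group of polynomial growth, and $A := C_0(X) \rtimes G$.
For an open set $U \subseteq X$, let $[U] \in \Cu(A)$ be the class of a function in $C_0(X)_+$ which is nonzero exactly on $U$.
Then $[gU]=[U]$ and $[U \cup V] \leq [U]+[V]$, with equality when $U$ and $V$ are disjoint.

The following adapts a greedy argument of Naryshkin \cite{Naryshkin:poly}.
In our setting, the radius at which there is enough room varies from point to point.

\begin{prop}
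\label{WeakComparison}
Let $K \subseteq X$ be compact, let $O \subseteq X$ be open, and let $m \in \N$.
Suppose that
\[ m\mu(K)<6^{-d}\mu(O) \quad\text{for all } \mu \in M. \]
Then $m[U] \leq [O]$ for every open set $U \subseteq K$.
\end{prop}

\begin{proof}
By Lemmas \ref{Basic} and \ref{Counting}, there exists $r_0$ such that $K \subseteq Q_{r_0}O$ and $m\nu_n(K,\cdot) \leq 6^{-d}\nu_{2n}(O,\cdot)$ for all $n \geq r_0$.
Set $r_j := 4^jr_0$, and choose $J$ with $5^{dJ}>|Q_{r_J}|$.
For $x \in K$ we have $\nu_{r_0}(O,x) \geq 1$, so there exists $j<J$ with $\nu_{r_{j+1}}(O,x) \leq 5^d\nu_{r_j}(O,x)$.
For this $j$,
\begin{equation}
\label{Room}
m\nu_{2r_j}(K,x)<\nu_{r_j}(O,x).
\end{equation}
This is an open condition on $x$, since $K$ is closed and $O$ is open.
Hence we can write $K=\bigcup_{j<J}K_j$, where $K_j$ is compact and \eqref{Room} holds on $K_j$.

We now run through the pairs $(g,l) \in Q_{r_{J-1}} \times \{1,\dots,m\}$, in order of nondecreasing $|g|$.
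We keep track of compact sets $S_1,\dots,S_m$, initially all equal to $K$, and an open set $T$, initially equal to $O$.
At the step $(g,l)$, we choose an open neighbourhood $S$ of $S_l$ and set $U_{g,l} := S \cap g^{-1}T$.
We then replace, simultaneously,
\[ S_l \text{ by } S_l \setminus g^{-1}T \quad\text{and}\quad T \text{ by } T \setminus g\overline S. \]
We claim that the neighbourhoods can be chosen so that, for each $j$, the inequality
\begin{equation}
\label{RoomKept}
\sum_{i=1}^m \nu_{2r_j}(S_i,x)<\nu_{r_j}(T,x) \quad\text{for all } x \in K_j
\end{equation}
survives every step with $|g| \leq r_j$.

Suppose first that we remove only $gS_l$ from $T$.
Each $h \in Q_{r_j}$ which is lost on the right-hand side satisfies $hx \in T \cap gS_l$.
Then $g^{-1}h \in Q_{2r_j}$ is lost on the left-hand side, so \eqref{RoomKept} survives.
Now let $S$ run through a decreasing sequence of neighbourhoods whose closures intersect in $S_l$.
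The sets of points $x$ at which the new inequality holds are open and increasing, and they cover $K_j$.
The claim follows by compactness.

After the step $(g,l)$, and from then on, $gS_l \cap T=\emptyset$.
Consider the moment when all steps with $|g| \leq r_j$ are complete.
By \eqref{RoomKept}, each $x \in K_j$ satisfies $gx \in T$ for some $g \in Q_{r_j}$, so it lies in no $S_l$.
At the end, therefore, every $S_l$ is empty.
This means that $K \subseteq \bigcup_g U_{g,l}$ for each $l$.
By construction, the sets $gU_{g,l}$ are pairwise disjoint subsets of $O$.
Hence $m[U] \leq \sum_{g,l}[gU_{g,l}] \leq [O]$.
\end{proof}

Our towers are obtained by the classical method of growing a ball until its boundary is small (cf.\ \cite{Awerbuch}).
Only the visits to a given compact set are counted, so the resulting shapes need not be F\o lner sets in $G$.

\begin{prop}
\label{Towers}
Suppose that the action has the small boundary property.
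Let $K \subseteq X$ be compact, let $r \in \N$, and let $\eta,\sigma>0$.
There are finitely many nonempty open sets $B_j \subseteq X$ and finite sets $F_j \subset G$ such that:
\begin{enumerate}
\item the sets $gB_j$, for all $j$ and all $g \in Q_rF_j$, are pairwise disjoint and have $\rho$-diameter less than $\sigma$; and
\item $\cp(K \setminus \bigcup_j F_jB_j)<\eta$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\mathcal B$ be the $G$-invariant ring of relatively compact Borel sets whose boundaries have capacity zero.
Take $K_0 \in \mathcal B$ containing $K$.
Choose $\e>0$ with $\e\,\cp(K_0)<\eta$, and then $L \in \N$ with $(1+\e)^L>|Q_{2rL}|$.
Partition $K_0$ into $4rL$-separated sets $S_1,\dots,S_t \in \mathcal B$.

We define $K_0 \supseteq K_1 \supseteq \dots \supseteq K_t$ in $\mathcal B$ inductively.
Call the points of $S_i \cap K_{i-1}$ the centres of stage $i$.
For such a centre $x$, the choice of $L$ gives a least $\ell \in \{0,\dots,L-1\}$ with
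\begin{equation}
\label{SlowGrowth}
\nu_{2r(\ell+1)}(K_{i-1},x) \leq (1+\e)\,\nu_{2r\ell}(K_{i-1},x).
\end{equation}
Set $F(x) := \{g \in Q_{2r\ell}: gx \in K_{i-1}\}$, and call $F(x)x$ the cluster of $x$.
We obtain $K_i$ from $K_{i-1}$ by deleting the ball $Q_{2r(\ell+1)}x$ for each centre $x$ of stage $i$.
These balls are pairwise disjoint.
The set $K_i$, and the set of centres of stage $i$ with a given value of $F(x)$, are obtained from finitely many translates of $S_i$ and $K_{i-1}$ by ring operations.
They therefore belong to $\mathcal B$.

Since $K_i \cap S_i=\emptyset$, we have $K_t=\emptyset$.
Let $\mu \in M$, and integrate \eqref{SlowGrowth} over the centres of stage $i$.
By invariance, the points deleted at that stage which lie in no cluster have measure at most $\e$ times that of the points which do.
Altogether, the points of $K_0$ outside all clusters have measure at most $\e\mu(K_0)$.

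The set $Q_{2r}F(x)x$ lies in the ball deleted for $x$, so it misses every other cluster of the same or a later stage.
Hence the sets $Q_rF(x)x$ are pairwise disjoint as $x$ ranges over all centres.
Finally, partition the set of all centres into finitely many members of $\mathcal B$, such that on the $j$th one $F(x)$ has a constant value $F_j$, and its translates by $Q_rF_j$ have diameter less than $\sigma$.
Let $B_j$ be its interior, and omit it if this is empty.
Passing to interiors loses only a set of capacity zero.
\end{proof}

\section{Almost unperforation and proof of the main theorem}
\label{MainSec}

We now compare ranks on the towers, and use Proposition \ref{WeakComparison} to absorb the remainder.
This follows the general strategy of \cite{Niu:Zd}.
However, the rank inequalities will be read off directly from an element implementing a Cuntz comparison, so that no ergodic theorem is needed.

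We use two standard facts about Cuntz comparison (see \cite{KirchbergRordam,Rordam}).
If $a,b$ are positive and $\|a-b\|<\e$, then $[(a-\e)_+] \leq [b]$.
Also, $[(z^*z-\e)_+]=[(zz^*-\e)_+]$ for every $z$.
For a positive scalar matrix $\alpha$, let $\rk_t(\alpha)$ denote the rank of $(\alpha-t)_+$.

Let $\mathcal A \subset A$ be the dense $*$-algebra of finite sums $c=\sum_h c_hu_h$ with $c_h \in C_c(X)$.
For $x \in X$, let $\pi_x$ be the representation of $A$ on $\ell^2(G)$ in which $\pi_x(c)$ has $(g,g')$-entry $c_{gg'^{-1}}(gx)$.
For finite $F \subset G$, write $c^F(x)$ for the compression of $\pi_x(c)$ to $\ell^2(F)$.
We use the same notation for matrices over $\mathcal A$.

\begin{thm}
\label{Unperforated}
If $G$ has polynomial growth and the action has the small boundary property, then $\Cu(A)$ is almost unperforated.
\end{thm}

\begin{proof}
Every element of $\Cu(A)$ is the supremum of a $\ll$-increasing sequence of classes from matrix algebras over $A$.
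It therefore suffices to take nonzero $a,b \in M_m(A)_+$ with $(k+1)[a] \leq k[b]$, and to show that $[(a-4\e)_+] \leq [b]$ for every $\e \in (0,\frac14)$.

\textbf{Setting up.}
There is a nonzero $\phi \in C_c(X)_+$ with $[\phi] \leq [a]$.
To see this, let $\mathbb E:A \to C_0(X)$ be the faithful canonical expectation, and let $a'$ be a nonzero diagonal entry of $a$, scaled so that $\|\mathbb E(a')\|=1$.
Approximating $a'$ from $\mathcal A$ and using freeness, we find $\psi \in C_c(X,[0,1])$ with $\|\psi^2\mathbb E(a')\|=1$ and $\|\psi a'\psi-\psi^2\mathbb E(a')\|<\frac12$.
Then $(\psi^2\mathbb E(a')-\frac12)_+$ will do.
Rescale $\phi$ so that $O := \{\phi>1\}$ is nonempty, and set $\gamma := \inf_{\mu \in M}\mu(O)>0$.

Since $k[a]+[\phi] \leq k[b]$, there is a rectangular matrix $v$ over $\mathcal A$ such that $v^*b^{\oplus k}v$ is at distance less than $\e$ from $a^{\oplus k} \oplus \phi$.
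Choose $\dl \in (0,\e)$ with $\dl\|v\|^2 \leq \e$.
Choose positive $a_0,b_0 \in M_m(\mathcal A)$, within $\dl/4$ of $a,b$ respectively, such that
\begin{equation}
\label{Witness}
\|v^*b_0^{\oplus k}v-a_0^{\oplus k} \oplus \phi\|<\e.
\end{equation}
Let $s \geq 1$ be such that $a_0$, $b_0$ and $v$ involve only unitaries $u_h$ with $h \in Q_s$.
Take $\kappa \in C_c(X)_+$ with $\kappa a_0=a_0$, and a compact set $K$ containing $O$ and $\supp\kappa$.
Choose $\eta>0$ such that
\begin{equation}
\label{EtaSmall}
m\eta<6^{-d}(\gamma-\eta)/k.
\end{equation}

Apply Proposition \ref{Towers} with $r=2s$, and set $F_j^+ := Q_sF_j$.
For $c \in \{a_0,b_0\}$ and any finite $F$,
\[ \|c^F(x)-c^F(y)\| \leq \sum_{h \in Q_s}\max_{g \in F}\|c_h(gx)-c_h(gy)\|. \]
Hence, by taking $\sigma$ small, we may assume that $a_0^{F_j}$ and $b_0^{F_j^+}$ vary by at most $\dl/4$ on $B_j$, and that $\phi$ varies by at most $\frac12$ on $gB_j$ for $g \in F_j$.
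Pick $x_j \in B_j$ and set
\[ \alpha_j := a_0^{F_j}(x_j), \quad \beta_j := b_0^{F_j^+}(x_j), \quad F_j' := \{g \in F_j: gB_j \cap O \neq \emptyset\}. \]
By Lemma \ref{Basic} (iii) and compactness, we can choose relatively compact open sets $B_j'$ and $U_j$, with $\overline{B_j'} \subseteq U_j$ and $\overline{U_j} \subseteq B_j$, such that the compact set
\[ R := K \setminus \bigcup_j F_jB_j' \]
still satisfies $\cp(R)<\eta$.

\textbf{Ranks on a tower.}
The entries of $\pi_{x_j}(v)$ map $\ell^2(F_j)$ into $\ell^2(F_j^+)$.
Compressing \eqref{Witness}, we get a matrix $z$ with $\|z\| \leq \|v\|$ such that
\[ \left\|z^*(\beta_j-\dl)_+^{\oplus k}z-\alpha_j^{\oplus k} \oplus \mathrm{diag}(\phi(gx_j))_{g \in F_j}\right\|<2\e. \]
The first matrix has rank at most $k\,\rk_\dl(\beta_j)$, so the second has at most that many eigenvalues above $2\e$.
For $g \in F_j'$, we have $\phi(gx_j)>\frac12>2\e$.
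Therefore,
\begin{equation}
\label{RankGap}
\rk_{2\e}(\alpha_j)+p_j \leq \rk_\dl(\beta_j), \quad\text{where } p_j := \lceil |F_j'|/k \rceil.
\end{equation}

\textbf{Cutting down to the towers.}
The formula $\psi \tens e_{g,h} \mapsto u_g\psi u_h^*$, for $g,h \in F_j^+$, defines $*$-homomorphisms $\Theta_j:C_0(B_j) \tens M_{|F_j^+|} \to A$ with orthogonal ranges.
We also write $\Theta_j$ for their amplifications.
Suppose that $H_j \subseteq F_j^+$ and $\psi_j \in C_c(B_j,[0,1])$, and set $e := \sum_j\Theta_j(\psi_j \tens 1_{H_j}) \in C_c(X)$.
Then for $c \in \{a_0,b_0\}$,
\begin{equation}
\label{CutDown}
ece = \sum_j \Theta_j\left(\psi_j^2\,c^{H_j}\right).
\end{equation}
Indeed, for $g \in H_j$, $g' \in H_{j'}$ and $h \in Q_s$, Proposition \ref{Towers} (i) shows that $gB_j$ meets $hg'B_{j'}$ only if $j=j'$ and $g=hg'$.

First use \eqref{CutDown} with $H_j=F_j^+$ and with $\psi_j=1$ on $U_j$.
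It shows that $ebe$ is at distance less than $\dl/2$ from $\sum_j\Theta_j(\psi_j^2 \tens \beta_j)$.
Diagonalizing each $\beta_j$, we obtain
\begin{equation}
\label{bBound}
\sum_j \rk_\dl(\beta_j)[U_j] \leq \Big[\Big(\sum_j\Theta_j(\psi_j^2 \tens \beta_j)-\dl/2\Big)_+\Big] \leq [b].
\end{equation}

Next use \eqref{CutDown} with $H_j=F_j$, and with $\psi_j$ supported in $U_j$ and equal to $1$ on $B_j'$.
For this new $e$, the element $ea_0e$ is at distance less than $3\e$ from $(\sum_j\Theta_j(\psi_j^2 \tens \alpha_j)-2\e)_+$.
Thus
\[ [(ea_0e-3\e)_+] \leq \sum_j \rk_{2\e}(\alpha_j)[U_j]. \]
Moreover, $a$ is at distance less than $4\e$ from
\[ (a_0^{1/2}e^2a_0^{1/2}-3\e)_+ + a_0^{1/2}(1-e^2)a_0^{1/2}. \]
The first summand is Cuntz equivalent to $(ea_0e-3\e)_+$.
The second is equivalent to
\[ (1-e^2)^{1/2}a_0(1-e^2)^{1/2} \leq \|a_0\|\,(1-e^2)\kappa^2 \tens 1_m. \]
The open set $U$ on which $(1-e^2)\kappa^2$ is nonzero is contained in $R$, and we have shown that
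\begin{equation}
\label{aBound}
[(a-4\e)_+] \leq \sum_j \rk_{2\e}(\alpha_j)[U_j]+m[U].
\end{equation}

\textbf{Absorbing the remainder.}
For each $j$, select $p_j$ of the sets $gU_j$ with $g \in F_j'$, and let $W$ be the union of all the selected sets.
Then $[W]=\sum_j p_j[U_j]$.
Since $O \subseteq R \cup \bigcup_j F_j'U_j$, every $\mu \in M$ satisfies
\[ k\mu(W) \geq \sum_j |F_j'|\,\mu(U_j) \geq \gamma-\eta. \]
By \eqref{EtaSmall}, $m\mu(R)<6^{-d}\mu(W)$, so Proposition \ref{WeakComparison} gives $m[U] \leq [W]$.
Together with \eqref{aBound}, \eqref{RankGap} and \eqref{bBound}, this yields
\[ [(a-4\e)_+] \leq \sum_j\left(\rk_{2\e}(\alpha_j)+p_j\right)[U_j] \leq [b]. \qedhere \]
\end{proof}

To conclude, we use the following part of the Toms--Winter theorem, which does not require a unit.

\begin{thm}[{\cite[Theorem A]{EHSSTW}; see also \cite{OpenAI:comparison,CastillejosEvington,CETWW}}]
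\label{TW}
Let $B$ be a simple, separable, nuclear, nonelementary $C^*$-algebra.
If $\Cu(B)$ is almost unperforated (equivalently, $B$ has strict comparison), then $B$ is $\jsZ$-stable and has nuclear dimension at most one.
\end{thm}

\begin{thm}
\label{MainThm}
Let $G$ act freely and minimally on a second countable, non-discrete, locally compact Hausdorff space $X$.
Suppose that either:
\begin{enumerate}
\item $G=\Z^d$ and the action has mean dimension zero; or
\item $G$ is finitely generated with polynomial growth, and the action has the small boundary property.
\end{enumerate}
Then $C_0(X) \rtimes G$ is $\jsZ$-stable and has nuclear dimension at most one.
\end{thm}

\begin{proof}
By Theorem \ref{MdimSBP}, (i) is a special case of (ii).
The crossed product is separable, it is nuclear because $G$ is amenable, and it is simple because the action is free and minimal \cite{ArchboldSpielberg}.
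It is nonelementary, since it contains $C_0(X)$, whereas a commutative $C^*$-algebra of compact operators has discrete spectrum.
Now combine Theorems \ref{Unperforated} and \ref{TW}.
\end{proof}

These crossed products satisfy the UCT \cite{Tu}.
Theorem \ref{MainThm} therefore places them within the scope of the classification theorems, including those for stably projectionless algebras \cite{GongLin}.

\begin{remark}
\label{Limits}
(i) We have not proven that $\jsZ$-stability implies mean dimension zero.
For compact $X$ and $G=\Z$, this is shown in \cite{OpenAI:rc}.

(ii) Commutativity of $G$ is used in Section \ref{NetSec}, to see that short group elements act without fixed points on $Y$.
We do not know whether the analogue of Theorem \ref{MdimSBP} holds for actions of the discrete Heisenberg group on noncompact spaces.
\end{remark}

We end with a case in which no dimension needs to be computed.

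\begin{cor}
Let a finitely generated group $G$ of polynomial growth act freely and minimally on a second countable, non-discrete, locally compact Hausdorff space $X$.
Suppose that, up to scaling, there are only countably many ergodic invariant Radon measures.
Then $C_0(X) \rtimes G$ is $\jsZ$-stable.
\end{cor}

\begin{proof}
The extreme points of the compact metrizable convex set $M$ are ergodic, so there are only countably many.
By Choquet's Theorem, every $\mu \in M$ is a countable convex combination of them.
Around any point of $X$, all but countably many of the small $\rho$-spheres are null for each extreme point, and hence have capacity zero.
Thus the action has the small boundary property, and Theorem \ref{MainThm} (ii) applies.
\end{proof}

\end{document}
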